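\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\Ap{\mathcal{A}_p}
\def\F{\mathcal{F}}
\def\LL{\mathcal{L}}
\def\OO{\mathcal{O}}
\def\GG{\mathbb{G}}
\def\QQ{\mathbb{Q}}
\def\ujoin{\,\underline{*}\,}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Cone}{Cone}

\title{Splitting the Quillen poset along components in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group with a component of Lie type in characteristic $p$. We express the homotopy type of the Quillen poset of $G$ at $p$ as an explicit wedge of suspensions of Quillen posets of smaller groups, with no further hypothesis on $G$. In particular, the Quillen poset is a wedge of spheres whenever $F^*(G)$ is a product of such components. For odd $p$, part of the splitting extends to every component of order divisible by $p$.
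\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a finite group, $p$ is a prime, and $\Ap(G)$ is the poset of nontrivial elementary abelian $p$-subgroups of $G$. Quillen \cite{Qui78} showed that a nontrivial normal $p$-subgroup makes this poset contractible. His conjecture on the converse is usually studied in the form
\[ \text{(H-QC)}\qquad O_p(G)=1\ \Longrightarrow\ \widetilde H_*(\Ap(G),\QQ)\neq 0 .\]

For odd $p$, this follows from work of Aschbacher--Smith \cite{AS93}, Piterman--Smith \cite{PS24} and D\'iaz Ramos \cite{DR}. Piterman \cite[Theorem A]{Pit26b} treated, at every prime, groups with a simple component $L$ of Lie type in characteristic $p$. He proved (H-QC) for such a group $G$, provided that it holds for $C_G(L)$ and for each $C_G(LB)$ with $B$ generated by a field automorphism of order $p$. Building on this, a recent preprint of OpenAI \cite{OAI26} proves (H-QC) for all finite groups.

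These arguments exhibit a nonzero homology class, but they do not determine the homology or the homotopy type of $\Ap(G)$. For a component in characteristic $p$, the homotopy type was found in \cite{Pit26a} when the component is normal and self-centralising. We treat the general case.

Components of Lie type are allowed to have a centre of order prime to $p$; see Section \ref{sec:prelim} for the conventions. We write $m_p$ for the $p$-rank and $\Sigma$ for unreduced suspension, with $\emptyset=S^{-1}$. For $H\le G$ we put $\F_G(H)=\{E\in\Ap(G): E\cap H=1\}$.

\begin{mainthm}\label{thm:A}
Let $L$ be a component of $G$ of Lie type in characteristic $p$ and of Lie rank $l$. Let $H$ be the subgroup of $N_G(L)$ that fixes every type of the building of $L$. Then
\begin{align}
\Ap(G)&\simeq \Ap(H)\ \vee \bigvee_{E\in\F_G(H)}\ \bigvee_{p^{\binom{m_p(E)}{2}}}\Sigma^{m_p(E)}\Ap(C_H(E)),\label{eq:one}\\
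\Ap(H)&\simeq \bigvee_{|L|_p}\Sigma^{l}\Ap(H/L)\ \vee\ \bigvee_{LB}\ \bigvee_{n(LB)}\Sigma^{l+1}\Ap(C_G(LB)).\label{eq:two}
\end{align}
Here $LB$ runs over the distinct subgroups of this form in which $B\le N_G(L)$ has order $p$ and induces field automorphisms on $L$, and
\[ n(LB)=|L|_p\big(|L:C_L(B)|_{p'}-1\big)\ \ge\ |L|_p .\]
\end{mainthm}

Thus all the centralisers in Piterman's theorem contribute to $\Ap(G)$ at once, and they do so as wedge summands. It follows that, over any field,
\begin{equation}\label{eq:betti}
\dim \widetilde H_*(\Ap(G))\ \ge\ |L|_p\cdot\dim\widetilde H_*(\Ap(C_G(L))).
\end{equation}
Since $O_p(G)=1$ implies $O_p(C_G(L))=1$ \cite[Lemma 2.3]{PS24}, this recovers \cite[Theorem A]{Pit26b}, with the inductive hypothesis needed only for $C_G(L)$. As an example of the formulas, $\mathcal A_2(S_5\wr C_2)$ is a wedge of $1920$ two-spheres, from the sum in \eqref{eq:one}, and $256$ three-spheres, from \eqref{eq:two}.

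By iteration, the components in characteristic $p$ can be removed altogether.

\begin{mainthm}\label{thm:B}
Let $N\trianglelefteq G$ be a product of components of Lie type in characteristic $p$. Then $\Ap(G)$ is homotopy equivalent to a wedge of iterated suspensions of Quillen posets of subgroups of $G/N$. If $C_G(N)$ is a solvable $p'$-group, for instance if $F^*(G)=N$, then $\Ap(G)$ is homotopy equivalent to a wedge of spheres.
\end{mainthm}

The last assertion extends the wedge-of-spheres theorem of \cite{Pit26a} from one component to any number, permuted in any way. For instance, $\mathcal A_3(\mathrm{PSL}_3(3)\wr A_{13})$ is a wedge of spheres, although $\mathcal A_3(A_{13})$ has torsion in its homology \cite{Sha04}. We can also locate the top homology.

\begin{mainthm}\label{thm:C}
Let $N\ne1$ be as in Theorem \ref{thm:B}, and let $r$ be the sum of the Lie ranks of its components. Let $G^0$ be the kernel of the action of $G$ on the types of the building of $N$, and put $t=r+m_p(G^0/N)-1$.
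\begin{enumerate}
\item $\Ap(G)$ has the homotopy type of a complex of dimension at most $t$.
\item If $O_p(G)=1$, then $\bigvee_{|N|_p}\Sigma^k\Ap(K)$ is a wedge summand of $\Ap(G)$ for some $K\le G^0/N$ and $k\ge r$ with $O_p(K)=1$ and $k+m_p(K)-1\ge t$.
\item If $O_p(G)=1$ and $C_G(N)$ is $p$-solvable, then $\dim\widetilde H_t(\Ap(G),\QQ)\ge |N|_p$.
\end{enumerate}
\end{mainthm}

Our proofs do not use \cite{OAI26}. Combined with that result, (2) gives a rational Betti number of size at least $|N|_p$ in some degree at least $r-1$, whenever $O_p(G)=1$.

Segev \cite{Seg96} and Piterman--Smith \cite{PS22} compared the homology of $\Ap(G)$ with that of the subgroup normalising a set of components. One may therefore ask whether \eqref{eq:one} holds for an arbitrary component and its normaliser.

\begin{mainthm}\label{thm:D}
Let $L$ be any component of $G$ of order divisible by $p$. If $p$ is odd, then \eqref{eq:one} holds with $H=N_G(L)$. The same is true for $p=2$ if $|\Out(L)|$ is odd, or if $m_2(\Out(L))=1$ and $\mathcal A_2(L)$ is connected.
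\end{mainthm}

Hence, for odd $p$, every Quillen poset is a wedge of iterated suspensions of Quillen posets of subgroups whose components of order divisible by $p$ are all normal. We have not been able to remove the conditions at $p=2$ from Theorem \ref{thm:D}. Theorems \ref{thm:A}--\ref{thm:C} hold at every prime.

\subsection*{Strategy of the proof}
As in \cite{SW94,Seg96,PS22}, we build $\Ap(G)$ from $\Ap(H)$ by attaching one cone for each $E\in\F_G(H)$. The main point is that every attaching map is null-homotopic. A connectivity argument in $\Ap(G)$ itself cannot show this, since $C_G(L)$ is arbitrary. We therefore cut the attaching map into pieces, each of which lands in an elementary abelian extension of the group $\langle L^E\rangle$.

On such a piece, one of three things happens. The target may be contractible. It may be controlled by fixed sets in the building, whose dimensions drop quickly enough as the acting subgroup of $E$ grows. Or a field automorphism may raise the dimension of the source by one, in which case it also raises the connectivity of the target by one. This last effect comes from covering the building by apartments fixed by field automorphisms, an idea of \cite{Pit26a}. The null-homotopies of the pieces are then glued together.

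Formula \eqref{eq:two} comes from a fibre theorem of \cite{BWW05}. It is modelled on the Pulkus--Welker decomposition over a solvable normal $p'$-subgroup \cite{PW00}.

Section \ref{sec:prelim} collects preliminaries, and Section \ref{sec:equiv} studies fixed points on buildings. The four theorems are proved in Sections \ref{sec:A}--\ref{sec:D}.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Posets and simplicial complexes}
Posets are finite and are identified with their geometric realisations. A space is \emph{$n$-spherical} if it is homotopy equivalent to a wedge of $n$-spheres, possibly to a point. As usual, $(-1)$-connected means nonempty. Attaching a cone along a map from an $(n-1)$-connected complex gives an $n$-connected pair, and so preserves $n$-connectedness.

Following \cite{PS24}, the pre-join $X\ujoin Y$ is the poset $(X\cup1)\times(Y\cup 1)\setminus\{(1,1)\}$, where $1$ is a new least element. It is naturally homeomorphic to the join $X*Y$ \cite[1.9]{Qui78}. We use Quillen's fibre theorem freely: a poset map $f\colon X\to Y$ is a homotopy equivalence if all the fibres $f^{-1}(Y_{\le y})$ are contractible.

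For an elementary abelian $p$-group $E$ of rank $m\ge1$, put $S_E=\Ap(E)\setminus\{E\}$. This is a wedge of $p^{\binom m2}$ spheres of dimension $m-2$. The next lemma is standard; compare \cite{SW94,PS22}.

\begin{lemma}\label{lm:cones}
Let $H\le G$, and let $U\subseteq\Ap(G)$ be downward closed and contain $\Ap(H)$. Suppose that $EB\in U$ whenever $E\in U\cap\F_G(H)$ and $B\in\Ap(C_H(E))$. Start from $U_0=\{A\in U:A\cap H\ne1\}$, which deformation retracts to $\Ap(H)$, and add the members of $U\cap \F_G(H)$ in order of nondecreasing rank. Up to homotopy, adding $E$ attaches a cone along
\[ \mu_E\colon S_E\ujoin\Ap(C_H(E))\longrightarrow U,\qquad (E',B)\longmapsto E'B .\]
\end{lemma}

\begin{proof}
The retraction is $A\mapsto A\cap H$. When $E$ is added, its link is $S_E*(U_0)_{>E}$. The maps $A\mapsto A\cap H$ and $B\mapsto EB$ give $(U_0)_{>E}\simeq\Ap(C_H(E))$. So we get an equivalence from the pre-join to the link by sending $(E',1)$ to $E'$, and $(E',B)$ to $EB$ when $B\neq1$. This map is pointwise above $\mu_E$, hence homotopic to it in the part already built.
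\end{proof}

We need the following form of the carrier lemma.

\begin{lemma}\label{lm:carrier}
Let $Y$ be a union of subcomplexes $Y_q$, indexed by a finite meet-semilattice with least element $0$, such that $Y_q\cap Y_{q'}=Y_{q\wedge q'}$. Let $f\colon Y\to Z$ be a map with $f(Y_q)\subseteq Z_q$, where the subcomplexes $Z_q\subseteq Z$ increase with $q$. Put
\[ \widehat Y_0=Y_0,\qquad \widehat Y_q=Y_q\cup\Cone\Big(\bigcup_{q'<q}Y_{q'}\Big)\quad(q\ne0). \]
Suppose that for each $q$ there is $n\in\{-1,0,\dots,\infty\}$ such that $Z_q$ is $n$-connected and $\widehat Y_q$ has the homotopy type of a complex of dimension at most $n$. Then $f$ extends to $\Cone(Y)$ in such a way that $\Cone(Y_q)$ is sent into $Z_q$.
\end{lemma}

\begin{proof}
Proceed along a linear extension of the semilattice. At stage $q$ we have a map $\widehat Y_q\to Z_q$. It is null-homotopic, so it extends over $\Cone(Y_q)$.
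\end{proof}

\begin{lemma}[{\cite[Theorem 2.5]{BWW05}}]\label{lm:BWW}
Let $f\colon X\to Y$ be a poset map, where $Y$ has a least element. Suppose that each $f^{-1}(Y_{\le y})$ is nonempty, and that the inclusion $f^{-1}(Y_{<y})\hookrightarrow f^{-1}(Y_{\le y})$ is null-homotopic for each nonminimal $y$. Then
\[ X\simeq\bigvee_{y\in Y}f^{-1}(Y_{\le y})*Y_{>y}. \]
\end{lemma}

\subsection*{Group theory preliminaries}
Let $Z$ be a central $p'$-subgroup of a group $K$. Then $p$-subgroups of $K/Z$ lift uniquely to $p$-subgroups of $K$, so $\Ap(K)\cong\Ap(K/Z)$. Also $C_{K/Z}(A)=C_K(A)Z/Z$ for any $p$-group $A$ acting on $K$ and normalising $Z$. The Quillen poset of a direct product is homotopy equivalent to the join of those of the factors \cite[2.6]{Qui78}. The same therefore holds for central products over $p'$-groups.

\begin{lemma}\label{lm:central}
Let $M\trianglelefteq K$, with $Z(M)$ a $p'$-group and $K/M$ an abelian $p$-group. Suppose that $M\le K_1\le K$ and that an element of $K_1\setminus M$ induces an inner automorphism on $M$. Then $K_1$ contains a subgroup of order $p$ that is central in $K$.
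\end{lemma}

\begin{proof}
We have $C_{K_1}(M)=Z(M)\times P$ for a $p$-group $P\neq1$. This group $P$ is normal in $K$, and $[P,K]\le P\cap M=1$.
\end{proof}

We say that $L$ is \emph{of Lie type in characteristic $p$} if $L\cong\GG_\sigma/Z$. Here $\GG$ is a simply connected simple algebraic group in characteristic $p$, $\sigma$ is a Steinberg endomorphism, and $Z\le Z(\GG_\sigma)$. Then $Z(L)$ is a $p'$-group. We allow the few such groups that are not quasisimple, because they occur as centralisers. As in \cite{Pit26b}, their derived subgroups are not included. A \emph{field automorphism} is an automorphism that acts on $L/Z(L)$ as a conjugate of a nontrivial element of the cyclic group $\Phi_L$ generated by the Frobenius map.

\begin{definition}
A \emph{Lie system} in $G$ is a $G$-invariant set $\LL$ of pairwise commuting subgroups of Lie type in characteristic $p$.
\end{definition}

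The conjugates of a component of Lie type in characteristic $p$ form a Lie system. The product $N$ of a Lie system is the quotient of the direct product of its members by a central $p'$-subgroup. The building $\Delta$ of $N$ is the join of the buildings of the members. The group $G$ acts on $\Delta$ and on its set of types $\Omega$.

We use the following standard facts; see \cite[Chapters 2--4]{GLS98}.
\begin{enumerate}
\item[(L1)] $N$ fixes every type and is transitive on ordered pairs of opposite chambers. The stabiliser of such a pair is a $p'$-group.
\item[(L2)] The stabiliser in $N$ of a chamber $c$ is the normaliser of a Sylow $p$-subgroup $P_c$, which acts regularly on the chambers opposite to $c$. Every nonempty simplex $\tau$ has $O_p(N_\tau)\ne1$.
\item[(L3)] For $L\in\LL$, the group $\Aut(L)$ acts faithfully on the building of $L$, and permutes its types through a group of order dividing $6$. The group $\Out(L)$ is solvable with abelian Sylow $p$-subgroups. The subgroup of $\Out(L)$ fixing all types has cyclic Sylow $p$-subgroups.
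\item[(L4)] Let $x\in\Aut(L)$ have order $p$. Then $x$ is a field automorphism if and only if it fixes all types and stabilises two opposite chambers. Whenever $x$ stabilises two opposite chambers, $C_L(x)$ is of Lie type in characteristic $p$.
\end{enumerate}

For (L4), Sylow's theorem in the stabiliser of two opposite chambers conjugates $x$ into the group $\Phi_L\Gamma_L$ of \cite[Section 2.5]{GLS98}. The fixed points of $x$ on $\GG_\sigma$ are then either $\GG_\rho$, for a Steinberg endomorphism $\rho$ with $\rho^p=\sigma$, or one of $\mathrm{Sp}_{2n}(q)$, $F_4(q)$, $G_2(q)$ \cite[4.9.1, 4.9.2]{GLS98}. By coprime action, they map onto $C_L(x)$.

Finally, $\Delta$ carries a $G$-invariant metric in which every apartment is a unit sphere. Two points at distance less than $\pi$ are joined by a unique geodesic, which depends continuously on them \cite[Chapter 12]{AB08}.

\section{Homotopy equivalences}\label{sec:equiv}

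Fix a nonempty Lie system $\LL$ in $G$, with $N$, $\Delta$ and $\Omega$ as above. For $A\le G$, let $r(A)$ be the number of $A$-orbits on $\Omega$. We call a $p$-subgroup \emph{standard} if it stabilises each of two opposite chambers. By (L1), a standard subgroup meets $N$ trivially.

\begin{lemma}\label{lm:complements}
Let $N\le K\le G$ with $K/N$ a $p$-group, and let $c,c'$ be opposite chambers. The Sylow $p$-subgroups of the stabiliser $K_{c,c'}$ are complements to $N$ in $K$. The standard complements form a single $N$-conjugacy class.
\end{lemma}

\begin{proof}
By (L1), $K=NK_{c,c'}$ and $N_{c,c'}$ is a $p'$-group. Also every standard complement has an $N$-conjugate in $K_{c,c'}$. Now apply Sylow's theorem.
\end{proof}

The next lemma combines the Solomon--Tits argument, as used for fixed sets in \cite{Ser05}, with Quillen's comparison of $\Ap(N)$ and $\Delta$.

\begin{lemma}\label{lm:fixed}
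Let $A$ be a $p$-subgroup of $G$.
\begin{enumerate}
\item If $A$ is standard, then $\Delta^A$ is a wedge of $|C_N(A)|_p$ spheres of dimension $r(A)-1$. Otherwise $\Delta^A$ is contractible.
\item $\Ap(C_N(A))\simeq\Delta^A$, naturally with respect to inclusions of $p$-subgroups.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The number of chambers is prime to $p$. So $A$ stabilises a chamber $c$, and fixes its barycentre $x$. Let $\OO$ be the set of $A$-stable chambers opposite to $c$. The points of $\Delta^A$ at distance $\pi$ from $x$ are the barycentres of the members of $\OO$. Geodesics to $x$ contract the rest of $\Delta^A$.

For $c'\in\OO$, the $A$-fixed points in the interior of $c'$ form a cell $e(c')$ of dimension $r(A)-1$, which is open in $\Delta^A$. By radial projection in these cells,
\[ \Delta^A_0:=\Delta^A\setminus\bigcup_{c'\in\OO}e(c') \]
is contractible. Hence $\Delta^A$ is a wedge of $|\OO|$ spheres of dimension $r(A)-1$. In particular, $|\OO|$ does not depend on $c$, and it is nonzero exactly when $A$ is standard.

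Suppose that $c'\in\OO$. By (L2), $|\OO|=|C_{P_c}(A)|$ is a power of $p$. If $n\in N$ and $(c,c')^n$ is $A$-stable, then Sylow's theorem gives $A^{n^{-1}}=A^y$ for some $y\in N_{c,c'}$. So $yn$ normalises $A$, and centralises it because $A\cap N=1$. Thus $C_N(A)$ is transitive on ordered pairs of $A$-stable opposite chambers, with $p'$-stabilisers. The number of $A$-stable chambers is prime to $p$, and therefore $|\OO|=|C_N(A)|_p$.

(2) Consider the poset of pairs $(V,\tau)$, where $V\in\Ap(C_N(A))$ and $\tau$ is a nonempty simplex stabilised by $VA$. It is downward closed in the product of $\Ap(C_N(A))$ with the poset of $A$-stable simplices, and the latter poset triangulates $\Delta^A$.

The fibre over $V$ is $\Delta^{VA}$, which is contractible because $VA$ is not standard. The fibre over $\tau$ is $\Ap(C_{N_\tau}(A))$, which is contractible because $C_{O_p(N_\tau)}(A)\neq1$. So both projections are homotopy equivalences \cite[1.7, 1.8]{Qui78}. They commute with the inclusions obtained by shrinking $A$.
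\end{proof}

The following lemma adapts the treatment of field automorphisms in \cite{Pit26a}.

\begin{lemma}\label{lm:field}
Let $N\le K\le G$, where $|K:N|=p$ and $K$ acts trivially on $\Omega$. Let $A$ be a $p$-subgroup normalising $K$, with $A\cap K=1$.
\begin{enumerate}
\item $\Ap(C_K(A))$ is $r(A)$-spherical, and the inclusion of $\Ap(C_N(A))$ into it is null-homotopic.
\item If $B$ is a standard complement to $N$ in $K$, then the number of spheres in $\Ap(K)$ is $|N|_p(|N:C_N(B)|_{p'}-1)$. This is positive unless $B$ centralises $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\Xi$ be obtained from $\Delta^A$ by attaching a cone on $\Delta^{AB}$ for each subgroup $B\le C_K(A)$ of order $p$ not contained in $N$. By Lemmas \ref{lm:cones} and \ref{lm:fixed}, the inclusion in (1) is equivalent to $\Delta^A\hookrightarrow\Xi$. Since $r(AB)=r(A)$, the complex $\Xi$ has dimension at most $r(A)$, and the pair $(\Xi,\Delta^A)$ is $(r(A)-1)$-connected. So it suffices to show that $\Delta^A\hookrightarrow\Xi$ is null-homotopic. This is clear unless $A$ is standard.

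Let $A$ be standard, and keep the notation of the previous proof. For $c'\in\OO$, let $\Lambda(c')$ be the apartment containing $c$ and $c'$. By Lemma \ref{lm:complements}, $A$ lies in a complement to $N$ in $KA$ that stabilises $c$ and $c'$. This complement meets $K$ in a normal subgroup $B$ of order $p$, which therefore centralises $A$. As $B$ fixes all types, it fixes $\Lambda(c')$ pointwise.

Thus the sphere $\Lambda(c')^A$ lies in $\Delta^{AB}$, and our inclusion factors through
\[ \Delta^A\cup\bigcup_{c'\in\OO}\Cone(\Lambda(c')^A). \]
The cell $e(c')$ lies in $\Lambda(c')^A$ and in none of the other spheres. So this space deformation retracts to $\Delta_0^A$, and is contractible.

(2) There are $|N:C_N(B)|$ standard complements. By Euler characteristics, the number of spheres is $|N:C_N(B)|\,|C_N(B)|_p-|N|_p$. If this vanishes, then $C_N(B)$ has $p$-power index in $N$, and so is transitive on chambers. Then $B$ fixes every chamber, and it centralises $N$ by (L3).
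\end{proof}

For $O\subseteq\LL$, write $N_O$ for the product of the members of $O$.

\begin{lemma}\label{lm:descent}
Let $A\le G$ be an elementary abelian $p$-group, and let $C_N(A)\le K\le C_G(A)$. If $A$ is not standard, then $\Ap(K)$ is contractible. If $A$ is standard, then the groups $C_{N_O}(A)$, for $O$ an $A$-orbit on $\LL$, form a Lie system in $K$ with product $C_N(A)=K\cap N$.
\end{lemma}

\begin{proof}
If $A$ is not standard, then neither is any $p$-group containing it. Apply Lemma \ref{lm:cones} to $C_N(A)\le K$. By Lemma \ref{lm:fixed}, the initial space and all the links are contractible.

Now let $A=B\times A'$ be standard, with $|B|=p$. By coprime action, $C_N(B)$ is the image of the centraliser of $B$ in the direct product of the members of $\LL$. A $B$-orbit of length $p$ contributes a diagonal copy of one member. A fixed member $L$ contributes $C_L(B)$, which is of Lie type by (L4). We obtain a Lie system in $C_G(B)$. Since $\Ap(C_N(A))$ is not contractible, Lemma \ref{lm:fixed} shows that $A'$ is standard for this new system. The result follows by induction on $|A|$.
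\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

We prove the theorem for any member $L$ of a Lie system in $G$. This generality is needed in Section \ref{sec:BC}.

\subsection*{Step 1: the attaching maps}
Build $\Ap(G)$ from $\Ap(H)$ as in Lemma \ref{lm:cones}. Fix $E\in\F_G(H)$ of rank $m$, and set
\begin{equation}\label{eq:setup}
\begin{gathered}
C=C_H(E),\qquad M=\langle L^E\rangle,\qquad D=C_M(E),\\
K_0=MC,\qquad K=K_0E,\qquad U=\{A\in\Ap(K):AK_0\ne K\}.
\end{gathered}
\end{equation}
Every conjugate of $L$ lies in $H$. So $K_0\le H$, $C\cap M=D$ and $K/K_0\cong E$. A member of $U$ either meets $H$ nontrivially or has rank less than $m$. Thus $U$ is already present when $E$ is added. The map $\mu_E$ takes values in $U$, and we shall prove that it is null-homotopic there.

We apply Section \ref{sec:equiv} to the Lie system $\{L^e:e\in E\}$ in $K$. In particular, $r(A)$ now counts orbits on the types of $M$. Since $C$ centralises $E$ and fixes the types of $L$, the group $K_0$ fixes all types of $M$.

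\subsection*{Step 2: counting orbits}
The group $N_E(L)$ acts faithfully on the types of $L$, so it has order at most $p$ by (L3). Hence some type of $L$ has trivial stabiliser in $E$. For $E'\le E$, the $E$-orbit of this type splits into $|E:E'|$ orbits of $E'$. Therefore
\[ r(E')\ge r(E)+|E:E'|-1\ge r(E)+m-m_p(E'). \]
Put $d=m+r(E)-2\geq 0$. A subgroup of $K$ acts on types through its image in $E$, so
\begin{equation}\label{eq:orbits}
m_p(A)+r(A)\ge d+2\qquad\text{for all }A\in\F_K(K_0)\cup\{1\}.
\end{equation}

\subsection*{Step 3: the null-homotopy}
For $Q\in\Ap(C/D)\cup\{1\}$, let $C_Q$ be the preimage of $Q$ in $C$, and define
\[ Y_Q=S_E\ujoin\Ap(C_Q),\qquad U_Q=U\cap\Ap(MC_QE). \]
The $Y_Q$ cover the domain of $\mu_E$, they satisfy $Y_Q\cap Y_{Q'}=Y_{Q\cap Q'}$, and $\mu_E(Y_Q)\subseteq U_Q$. Note that $MC_QE/M\cong Q\times E$. We check the hypothesis of Lemma \ref{lm:carrier} in three cases, using the natural map $C/D\to\Out(L)$.

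\emph{Case 1: $Q=1$.} By Lemma \ref{lm:fixed}, $Y_1$ is $d$-spherical. By Lemma \ref{lm:cones}, $U_1$ is obtained from $\Ap(M)$ by attaching cones on spaces $S_A*\Ap(C_M(A))$ with $A\cap K_0=1$. Such a space is $(m_p(A)+r(A)-2)$-spherical, and so it is $(d-1)$-connected by \eqref{eq:orbits}. Moreover, $\Ap(M)$ is $(r(1)-1)$-spherical, and so it is $d$-connected. Hence $U_1$ is $d$-connected.

\emph{Case 2: $Q\to\Out(L)$ is not injective.} Some element of $C_Q\setminus D$ induces an inner automorphism on $L$. It commutes with $E$, so it induces an inner automorphism on $M$. Lemma \ref{lm:central} gives a subgroup $Z\le MC_Q$ of order $p$ that is central in $MC_QE$. The homotopy $A\le AZ\ge Z$ contracts $U_Q$.

\emph{Case 3: $Q\ne1$ embeds in $\Out(L)$.} By (L3), $|Q|=p$. So Lemma \ref{lm:field} applies to $K_1=MC_Q$. Since $C_{K_1}(E)=C_Q$, the space $Y_Q$ is $(d+1)$-spherical. The mapping cone $\widehat Y_Q=Y_Q\cup\Cone(Y_1)$ therefore has the homotopy type of a complex of dimension at most $d+1$.

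On the other hand, $U_Q$ is obtained from $\Ap(K_1)$ by attaching cones on spaces $S_A*\Ap(C_{K_1}(A))$ with $A\cap K_0=1$. By Lemma \ref{lm:field}, such a space is $(m_p(A)+r(A)-1)$-spherical, and so it is $d$-connected by \eqref{eq:orbits}. Moreover, $\Ap(K_1)$ is $r(1)$-spherical, and so it is $(d+1)$-connected. Hence $U_Q$ is $(d+1)$-connected.

Lemma \ref{lm:carrier} now shows that $\mu_E$ is null-homotopic in $U$.

\subsection*{Step 4: the first decomposition}
We may assume that $\F_G(H)\ne\emptyset$. Then the building of $\langle L^G\rangle$ has rank at least two, so $\Ap(\langle L^G\rangle)$ is connected. Lemma \ref{lm:cones}, applied to $\langle L^G\rangle\trianglelefteq H$, attaches cones along nonempty spaces. Hence $\Ap(H)$ is connected.

By Step 3, adding $E$ has the effect of wedging on
\[ \Sigma\big(S_E*\Ap(C_H(E))\big)\simeq\bigvee_{p^{\binom m2}}\Sigma^m\Ap(C_H(E)). \]
This proves \eqref{eq:one}.

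\subsection*{Final step: the second decomposition}
Put $\overline H=H/L$ and $\overline C=LC_G(L)/L\cong C_G(L)/Z(L)$. By (L3), $\overline H/\overline C$ has cyclic Sylow $p$-subgroups. Consider
\[ f\colon\Ap(H)\to\Ap(\overline H)\cup\{1\},\qquad A\mapsto AL/L. \]
The lower fibre over $Q$ is $\Ap(H_Q)$, where $H_Q$ is the preimage of $Q$ in $H$.

For $Q=1$, the fibre is $\Ap(L)$, a wedge of $|L|_p$ spheres of dimension $l-1$. If $Q\cap\overline C\ne1$, the fibre is contractible by Lemma \ref{lm:central}. The remaining $Q$ have order $p$. By Lemma \ref{lm:complements} and (L4), their preimages are exactly the groups $LB$ of the theorem. By Lemma \ref{lm:field}, $\Ap(LB)$ is a wedge of $n(LB)\ge|L|_p$ spheres of dimension $l$, and $\Ap(L)\hookrightarrow\Ap(LB)$ is null-homotopic. So Lemma \ref{lm:BWW} gives
\[ \Ap(H)\simeq\big(\Ap(L)*\Ap(\overline H)\big)\vee\bigvee_{LB}\Ap(LB)*\Ap(\overline H)_{>LB/L}. \]

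Let $Q=LB/L$. Every $Q'>Q$ in $\Ap(\overline H)$ equals $Q\times(Q'\cap\overline C)$. By coprime action,
\begin{equation}\label{eq:upper}
\Ap(\overline H)_{>Q}\cong\Ap(C_{\overline C}(Q))\cong\Ap(C_G(LB)).
\end{equation}
This proves \eqref{eq:two}. \qed

\medskip
To deduce \eqref{eq:betti}, write $b(K)=\dim\widetilde H_*(\Ap(K))$. By Lemma \ref{lm:cones} and \eqref{eq:upper}, $\Ap(\overline H)$ is obtained from $\Ap(\overline C)\cong\Ap(C_G(L))$ by attaching one cone on $\Ap(C_G(LB))$ for each $LB$. Hence
\[ b(C_G(L))\le b(H/L)+\sum_{LB}b(C_G(LB))\le b(G)/|L|_p. \]

\section{Proofs of Theorems \ref{thm:B} and \ref{thm:C}}\label{sec:BC}

\begin{proposition}\label{prop:iterate}
Let $\LL$ be a Lie system in $G$ with product $N$. Then $\Ap(G)$ is homotopy equivalent to a wedge of iterated suspensions of posets $\Ap(K)$, where each $K\le G/N$ satisfies:
\begin{itemize}
\item[$(*)$] $K$ centralises an elementary abelian $p$-subgroup $A\le G/N$, possibly trivial, and stabilises every $A$-orbit on $\LL$.
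\end{itemize}
\end{proposition}

\begin{proof}
We use induction on $|G|$. The case $\LL=\emptyset$ is trivial. Otherwise choose $L\in\LL$, not normal in $G$ if possible, and define $H$ as in Theorem \ref{thm:A}.

Suppose that $H\ne G$, and use \eqref{eq:one}. Induction applies to $H$ with the system $\LL$. By Lemma \ref{lm:descent}, each $C_H(E)$ either has contractible Quillen poset or has a Lie system indexed by the $E$-orbits on $\LL$, with product $C_H(E)\cap N$. In the second case, induction yields subgroups $K$ of $C_H(E)N/N$. Each satisfies $(*)$ for the new system, with some group $A'$. It then satisfies $(*)$ for $\LL$, with $A=A'\cdot EN/N$.

Suppose that $H=G$. Then all members of $\LL$ are normal, so $(*)$ holds for any $K$ with $A=1$. Use \eqref{eq:two} and \eqref{eq:upper}. If $\LL=\{L\}$, we are done. Otherwise the images of the other members form a Lie system in $G/L$ with product $N/L$, and induction applies to $G/L$. Furthermore,
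\[ C_{N/L}(Q)\le C_{\overline C}(Q)\le C_{G/L}(Q). \]
So Lemma \ref{lm:descent} and induction apply to each $C_{\overline C}(Q)$, and again produce subgroups of $G/N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The first assertion is contained in Proposition \ref{prop:iterate}. For the second, let $K$ and $A$ be as in $(*)$. We show that $\Ap(K)$ is spherical.

Let $O$ be an $A$-orbit on $\LL$, and let $L\in O$. In the image of $KA$ in $\Out(N_O)$, the image of $A$ is central and is transitive on $O$. Hence the stabiliser of $L$ in the image of $KA$ stabilises every member of $O$ and embeds in $\Out(L)$. Together with the image of $A$, this stabiliser generates the image of $KA$. By (L3), that image is solvable with abelian Sylow $p$-subgroups.

The kernel of $K\to\prod_O\Out(N_O)$ lies in $NC_G(N)/N$, which is a solvable $p'$-group. So $K$ is solvable and has an abelian Sylow $p$-subgroup $P$. By the Hall--Higman lemma, $O_{p'}(K)P$ is normal in $K$, whence
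\[ \Ap(K)=\Ap\big(O_{p'}(K)\Omega_1(P)\big). \]
The Quillen poset of an extension of a solvable $p'$-group by an elementary abelian $p$-group is spherical \cite[Theorem 11.2]{Qui78}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
(1) Apply Lemmas \ref{lm:cones} and \ref{lm:fixed} to $N\le G$. Up to homotopy, $\Ap(G)$ is obtained from $\Delta$ by attaching cells of dimensions $m_p(A)+r(A)-1$, for $A\in\F_G(N)$. The group $A/(A\cap G^0)$ acts faithfully on $\Omega$, and its transitive constituents are regular. So its rank is at most $\sum_\omega\log_p|\omega|\le r-r(A)$, where $\omega$ runs over the $A$-orbits on $\Omega$. Thus
\[ m_p(A)+r(A)\le m_p(A\cap G^0)+r\le t+1. \]

(2) Applying \eqref{eq:one} to the components of $N$ in turn shows that $\Ap(G^0)$ is a wedge summand of $\Ap(G)$. Also $O_p(G^0)=1$. So we may assume that $G=G^0$. We use induction on $|\LL|$, taking $K=G$ and $k=0$ when $\LL$ is empty.

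Choose $L\in\LL$, so that $H=G$. If $O_p(G/L)=1$, take the first term of \eqref{eq:two} and apply induction to $G/L$.

Otherwise, choose $Q\le O_p(G/L)$ of order $p$. Since $C_G(L)\trianglelefteq G$, we have $O_p(\overline C)=1$. So $O_p(G/L)$ meets $\overline C$ trivially, and centralises it. By \eqref{eq:two} and \eqref{eq:upper}, $\bigvee_{|L|_p}\Sigma^{l+1}\Ap(\overline C)$ is a wedge summand of $\Ap(G)$. We apply induction to $\overline C$, which contains $N/L$. As $(G/L)/\overline C$ has cyclic Sylow $p$-subgroups,
\[ m_p\big(\overline C/(N/L)\big)\ge m_p(G/N)-1. \]
The extra suspension makes up for this loss.

(3) By (L3), $G^0/NC_G(N)$ is solvable, so the group $K$ in (2) is $p$-solvable. A $p$-solvable group $K$ with $O_p(K)=1$ has $\widetilde H_{m_p(K)-1}(\Ap(K),\QQ)\ne0$; see \cite[Theorem 8.2.12]{Smi11} or \cite{DR18}. Hence $\Ap(G)$ has rational homology of dimension at least $|N|_p$ in degree $k+m_p(K)-1\ge t$. By (1), this degree is $t$.
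\end{proof}

\section{Proof of Theorem \ref{thm:D}}\label{sec:D}

Let $H=N_G(L)$. If $p$ divides $|Z(L)|$, then $O_p(Z(\langle L^G\rangle))$ is a nontrivial normal $p$-subgroup of $G$ contained in $H$, and all the terms of \eqref{eq:one} are contractible. So assume that $Z(L)$ is a $p'$-group.

\subsection*{Step 1: a condition on outer automorphisms}
Put $h=m_p(\Out(L))$. We shall only use that
\begin{equation}\label{eq:h}
h\le p-2,\qquad\text{or}\qquad h\le p-1\ \text{ and }\ \Ap(L)\text{ is connected.}
\end{equation}
For $p=2$ this is our hypothesis. For odd $p$, the classification of finite simple groups gives $h\le2$, so only the case $p=3$, $h=2$ needs comment. There $L/Z(L)$ is one of
\[ \mathrm{PSL}^\epsilon_n(q)\ \ (3\mid(n,q-\epsilon)),\qquad E_6^\epsilon(q)\ \ (3\mid q-\epsilon),\qquad \mathrm P\Omega_8^+(q), \]
with $q$ a cube. These groups have $3$-rank at least two and no strongly $3$-embedded subgroup \cite[Theorem 7.6.1]{GLS98}. So $\mathcal A_3(L)$ is connected \cite[5.2]{Qui78}.

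Fix $E\in\F_G(H)$ of rank $m$, and use the notation \eqref{eq:setup}. Now $E$ permutes the components $L^e$ regularly, and $C$ normalises each of them. The poset $\Ap(\langle L^G\rangle)$ is connected, being a join of at least two nonempty spaces. As in Steps 1 and 4 of Section \ref{sec:A}, it therefore suffices to show that $\mu_E$ is null-homotopic in $U$.

Let $U^+$ be the poset of nontrivial $p$-subgroups $P\le K$ with $PK_0\ne K$. The inclusion $U\hookrightarrow U^+$ has contractible fibres $\Ap(P)$, so we may work in $U^+$.

\subsection*{Step 2: a model for the source}
Let $A$ range over $\F_C(D)\cup\{1\}$, and put
\[ T=\bigcup_A\Ap(A)\ujoin\Ap(C_D(A)). \]
The map $T\to\Ap(C)$ given by $(A,V)\mapsto AV$ is a homotopy equivalence. Indeed, its fibre over $P$ is $\F_P(P\cap D)\ujoin\Ap(P\cap D)$, and one of these two factors has a greatest element.

Put $Y_A=S_E\ujoin\Ap(A)$, which has dimension $n_A=m+m_p(A)-2$. We must show that the map
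\[ Y:=\bigcup_AY_A\ujoin\Ap(C_D(A))\longrightarrow U^+,\qquad (E',A,V)\longmapsto E'AV, \]
is null-homotopic.

\subsection*{Step 3: the carriers}
Let $E'<E$ be a proper subgroup, possibly trivial, of index $p^k$. Each coset $\gamma$ of $E'$ in $E$ gives a diagonal subgroup $\{\prod_{e\in\gamma}x^e:x\in L\}$. This is a central quotient of $L$, on which $C$ acts as it does on $L$. Let $M_{E'}$ be the product of the $j=p^k-1$ diagonal subgroups with $\gamma\ne E'$. It centralises $E'$ and all the $L^e$ with $e\in E'$. Also $M_{E'}\le M_{E''}$ when $E''\le E'$. Define
\[ W_A=\bigcup_{E'<E}\Ap(E')\ujoin\Ap(M_{E'}A)\ \subseteq\ S_E\ujoin\Ap(K_0). \]
Then $W_A$ contains $Y_A$ and increases with $A$. We claim that $W_A$ is $n_A$-connected.

The poset $W_A$ is obtained from $\Ap(M_1A)$ by attaching cones on the spaces $S_{E'}*\Ap(M_{E'}A)$ with $E'\ne1$, in order of nondecreasing rank. So it is enough to prove that each $\Ap(M_{E'}A)$ is $(k+m_p(A)-2)$-connected.

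If a nontrivial element of $A$ induces an inner automorphism on $L$, then it does so on $M_{E'}$. In that case $\Ap(M_{E'}A)$ is contractible by Lemma \ref{lm:central}. Otherwise $m_p(A)\le h$, and we apply Lemma \ref{lm:cones} to $M_{E'}\le M_{E'}A$.

The initial space is a join of $j$ copies of $\Ap(L)$. It is $(j-2)$-connected, and it is $(j-1)$-connected if $\Ap(L)$ is connected. A $p$-subgroup $A'$ of $M_{E'}A$ normalises each diagonal factor and centralises an element of order $p$ in it. So $\Ap(C_{M_{E'}}(A'))$ is a join of $j$ nonempty spaces, and all the links are $(j-2)$-connected. Therefore $\Ap(M_{E'}A)$ is $(j-2)$-connected, and it is $(j-1)$-connected if $\Ap(L)$ is connected. Since $j-k\ge p-2$, the claim follows from \eqref{eq:h}.

By Lemma \ref{lm:carrier}, the inclusions $Y_A\hookrightarrow W_A$ extend compatibly to maps $\Cone(Y_A)\to W_A$. Join these with the identity maps of the posets $\Ap(C_D(A))$. This extends the inclusion
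\[ Y\hookrightarrow W:=\bigcup_AW_A\ujoin\Ap(C_D(A)) \]
over $\Cone(Y)$, so that inclusion is null-homotopic.

\subsection*{Final step: mapping $W$ to $U^+$}
A subgroup $V\in\Ap(D)\cup\{1\}$ lifts uniquely to a $p$-subgroup of the direct product of the $L^e$. Let $V_e\le L^e$ be the projections of this lift, and put $V_{E'}=\prod_{e\in E'}V_e$ for $E'\le E$. The group $E$ permutes the $V_e$ transitively, so they are nontrivial if $V$ is. If $A$ centralises $V$ and $E'<E$, then $M_{E'}A$ centralises $V_{E'}$, while $E'$ normalises it. Hence
\[ \nu\colon W\to U^+,\qquad (E',P,V)\mapsto E'PV_{E'}, \]
is a well-defined order-preserving map. By Step 3, its restriction to $Y$ is null-homotopic. On $Y$ we have
\[ E'AV\ \le\ E'AV_E\ \ge\ E'AV_{E'}, \]
and all three expressions define order-preserving maps to $U^+$. So the map of Step 2 is null-homotopic, and Theorem \ref{thm:D} follows. \qed

\end{document}
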